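# A Direct Construction of the Cohomological Hierarchy of Weakly Invariant Lagrangians

Claude

*Autonomous unpublished manuscript*

*Let a Lie algebra $\mathcal G$ act on a configuration space $M$. Khudaverdian and Sahakyan showed that the Lagrangians with $\mathcal G$-invariant Euler–Lagrange expressions carry a double filtration, whose terms are kernels of homomorphisms into cohomology spaces of $\mathcal G$ and $M$. Their proof compares four spectral sequences of two double complexes. We prove the whole theorem from Cartan's formula and linear algebra. The variation of such a Lagrangian is a constant plus a closed $1$-form. The closed form determines the first index of the filtration, and the constant determines the second.*

## I Introduction

A symmetry of the equations of motion need not preserve the Lagrangian, and the discrepancy is often measured by cohomology. Familiar cases are the free particle under Galilean boosts and a charge in a constant magnetic field under translations. In both the Lagrangian changes by a full derivative, and the Noether charges form a central extension of the symmetry algebra [2,3].

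Let a Lie algebra $\mathcal G$ act on a manifold $M$. A Lagrangian $L(q,\dot q)$ is *weakly invariant* if the expressions

$$\mathcal F_\mu(L)=\frac{\partial L}{\partial q^\mu}-\frac d{dt}\frac{\partial L}{\partial\dot q^\mu}\tag{1.1}$$

are $\mathcal G$-invariant as the components of a covector. The variation $\delta L$ of such a Lagrangian has the form

$$\delta L=c+w,\tag{1.2}$$

where the cochain $c$ takes values in constants and the cochain $w$ in closed $1$-forms (see Section II).

Following [1], we distinguish four degrees of closeness to invariance:

1. $\delta L=c+d\alpha$ for some cochain $\alpha$ with values in functions on $M$.
2. Property 1 holds, and the constant $2$-cocycle $\delta\alpha$ is trivial in $H^2(\mathcal G)$.
3. $\delta(L-\omega)=c$ for some closed $1$-form $\omega$.
4. $\delta(L-df)=c$ for some function $f$ on $M$.

Let $\mathcal V_{0.0}$ be the space of weakly invariant Lagrangians, and let $\mathcal V_{s.0}$ consist of those with property $s$. For $s=0,\dots,4$, let $\mathcal V_{s.1}$ be the part of $\mathcal V_{s.0}$ where $c=0$. These are the spaces (1.14), (1.15) of [1]. Thus $\mathcal V_{4.1}$ consists of invariant Lagrangians plus full derivatives, and $\mathcal V_{3.1}$ of invariant Lagrangians plus closed forms. When property 1 holds, $c$ is responsible for a term linear in time in the Noether charges.

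What prevents a Lagrangian from passing from one of these spaces to the next? The main theorem of [1] gives a cohomological obstruction for each passage. It is obtained there from two double complexes, one for each value of the second index, and two spectral sequences for each complex. We know of no other proof of the full statement.

The scheme of our proof is as follows. Properties 1–4 concern only $w$, so we set the Lagrangian aside and study cocycles with values in closed forms. Among them we single out one chain of subspaces. At each step $w$ is expressed through a potential, and the obstruction is the class of that potential, or of its coboundary, modulo the freedom in choosing it. Both halves of the double filtration are preimages of this one chain.

Several ingredients are known. The theorem and the explicit values of the obstructions come from [1], whose authors also remark that the hierarchy could be formulated without their method. We take those values as definitions and prove their properties directly. The class in $H^2(\mathcal G)$ is classical [2,3]. For a Lie group acting on itself, Crampin and Mestdag [4, Theorem 1], extending work of Marmo and Morandi, obtain the classes in $H^1(\mathcal G)$ and $H^2(\mathcal G)$ by direct calculation. Our Steps 1 and 2 are the standard obstruction argument for moment maps; see the Postscript of [5], where its formulation by exact sequences is credited to Cariñena. No result of these papers is assumed below.

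In Section II we derive (1.2). In Section III we study the chain of cocycles, and in Section IV we deduce the theorem. Section V contains examples, and Section VI a comparison with the original proof. The conventions on cochains are in the Appendix.

## II Lagrangians and Differential Forms

As in [1], $M$ is connected, $\mathcal G$ is finite-dimensional, and the action is a homomorphism $x\mapsto\tilde x$ of $\mathcal G$ into vector fields on $M$. All functions are smooth. We write $\Lambda^0$ for the functions on $M$, $\Omega_{cl}$ for the closed $1$-forms, and $\Omega_{inv}$ for the closed invariant $1$-forms.

A Lagrangian is a function on $TM$. A $1$-form $A_\mu dq^\mu$ is identified with the Lagrangian $A_\mu\dot q^\mu$, so that $df$ is the full derivative of $f$. If $\tilde x=X^\mu\partial_\mu$, then $x$ acts on Lagrangians by the prolonged field

$$\hat X=X^\mu\frac{\partial}{\partial q^\mu}+\dot X^\mu\frac{\partial}{\partial\dot q^\mu}+\ddot X^\mu\frac{\partial}{\partial\ddot q^\mu}.$$

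The field $\hat X$ commutes with $d/dt$ on functions of $(q,\dot q)$, and on $1$-forms it is the Lie derivative. In particular $d\delta=\delta d$. Weak invariance of $L$ means that

$$\hat X\mathcal F_\mu(L)+(\partial_\mu X^\nu)\mathcal F_\nu(L)=0\qquad\text{for all }x\in\mathcal G.\tag{2.1}$$

For a $1$-form $\omega$, define the cochain $\pi\omega$ by $(\pi\omega)(x)=\omega(\tilde x)$. If $\omega\in\Omega_{cl}$ and $f\in\Lambda^0$, then

$$d\pi\omega=\delta\omega,\qquad\delta\pi\omega=0,\qquad\pi df=\delta f.\tag{2.2}$$

The first identity is Cartan's formula. The second holds because $(\delta\pi\omega)(x,y)=d\omega(\tilde x,\tilde y)$. The third is the definition of $\delta f$.

The next fact is standard (see [6], and (4.1) in [1]). We include its proof.

**Proposition 1.** *A Lagrangian $L$ is weakly invariant if and only if $\delta L=c+w$ with $c\in C^1(\mathcal G)$ and $w\in C^1(\mathcal G,\Omega_{cl})$. The cochains $c=c_L$ and $w=w_L$ are unique, depend linearly on $L$, and satisfy $\delta c=0$ and $\delta w=0$.*

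*Proof.* Put $p_\mu=\partial L/\partial\dot q^\mu$. Differentiating $\hat XL=X^\nu\partial_\nu L+\dot X^\nu p_\nu$ gives

$$\partial_\mu(\hat XL)=\hat X\partial_\mu L+(\partial_\mu X^\nu)\partial_\nu L+\Big(\frac d{dt}\partial_\mu X^\nu\Big)p_\nu,\qquad
\frac{\partial(\hat XL)}{\partial\dot q^\mu}=\hat Xp_\mu+(\partial_\mu X^\nu)p_\nu .$$

Subtract the full derivative of the second equality from the first. The result says that $\mathcal F_\mu(\hat XL)$ equals the left side of (2.1). So $L$ is weakly invariant exactly when each $N=\hat XL$ satisfies $\mathcal F_\mu(N)=0$.

The coefficient of $\ddot q^\nu$ in $\mathcal F_\mu(N)$ is $-\partial^2N/\partial\dot q^\mu\partial\dot q^\nu$. It vanishes exactly when $N=a(q)+A_\mu(q)\dot q^\mu$, and then

$$\mathcal F_\mu(N)=\partial_\mu a+(\partial_\mu A_\nu-\partial_\nu A_\mu)\dot q^\nu .$$

Hence $\mathcal F_\mu(N)=0$ if and only if $N\in\mathbf R\oplus\Omega_{cl}$. This sum is direct, which gives uniqueness and linearity. Both summands are $\mathcal G$-submodules, so $\delta\delta L=0$ splits into $\delta c=0$ and $\delta w=0$. ∎

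## III Cocycles with Values in Closed Forms

No Lagrangians occur in this section. Consider the spaces

$$\begin{aligned}
W_0&=Z^1(\mathcal G,\Omega_{cl}),\\
W_1&=\{w\in W_0:\ w=d\alpha\text{ for some }\alpha\in C^1(\mathcal G,\Lambda^0)\},\\
W_2&=\{d\alpha:\ \alpha\in Z^1(\mathcal G,\Lambda^0)\},\\
W_3&=\{\delta\omega:\ \omega\in\Omega_{cl}\},\\
W_4&=\{\delta df:\ f\in\Lambda^0\}.
\end{aligned}\tag{3.1}$$

They form a decreasing chain: $W_2\subseteq W_1$ because $\delta d=d\delta$, and $W_3\subseteq W_2$ by (2.2). Put

$$K_1=H^1(M)\otimes H^1(\mathcal G),\qquad K_2=H^2(\mathcal G),$$

$$K_3=\frac{Z^1(\mathcal G,\Lambda^0)}{\pi\Omega_{cl}+H^1(\mathcal G)},\qquad
K_4=\frac{\Omega_{cl}}{d\Lambda^0+\Omega_{inv}}.\tag{3.2}$$

We construct a linear map $\kappa_s\colon W_{s-1}\to K_s$ for each $s=1,2,3,4$.

**Step 1.** Let $w\in W_0$. The form $w([x,y])=x\circ w(y)-y\circ w(x)$ is exact by Cartan's formula. So the map $x\mapsto[w(x)]\in H^1(M)$ vanishes on commutators, and it is therefore an element $\kappa_1(w)$ of $K_1$. It is zero exactly when every $w(x)$ is exact. Choosing primitives on a basis of $\mathcal G$, we see that this means $w\in W_1$.

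**Step 2.** Let $w=d\alpha\in W_1$. Since $d\delta\alpha=\delta w=0$, the cocycle $\delta\alpha$ takes values in constants. The freedom in $\alpha$ is the addition of a constant cochain $b$, which adds $\delta b$ to $\delta\alpha$. So $\kappa_2(w)=[\delta\alpha]\in K_2$ is well defined. It is zero exactly when $\alpha$ can be chosen with $\delta\alpha=0$, that is, when $w\in W_2$.

**Step 3.** Let $w=d\alpha\in W_2$, with $\delta\alpha=0$. The freedom in $\alpha$ is now the addition of a constant cocycle, that is, of an element of $H^1(\mathcal G)$. So $\kappa_3(w)=[\alpha]\in K_3$ is well defined. It is zero exactly when $\alpha$ can be chosen equal to $\pi\omega$ with $\omega$ closed. Since $d\pi\omega=\delta\omega$, this means $w\in W_3$.

**Step 4.** Let $w=\delta\omega\in W_3$. The freedom in $\omega$ is the addition of an element of $\Omega_{inv}$. So $\kappa_4(w)=[\omega]\in K_4$ is well defined. It is zero exactly when $\omega$ can be chosen exact, that is, when $w\in W_4$.

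We have proved:

**Proposition 2.** *For $s=1,2,3,4$, the kernel of $\kappa_s\colon W_{s-1}\to K_s$ is $W_s$.*

It remains to write $K_3$ and $K_4$ as in [1]. Let $H^1_{inv}(M)$ be the quotient of $\Omega_{inv}$ by the differentials of invariant functions, and let $(H^1_{inv}(M))_*$ be its image in $H^1(M)$. Directly from (3.2),

$$K_4=H^1(M)\big/(H^1_{inv}(M))_* .\tag{3.3}$$

For $K_3$, consider the maps

$$H^1_{inv}(M)\xrightarrow{\ i\ }H^1(M)\oplus H^1(\mathcal G)\xrightarrow{\ j\ }H^1(\mathcal G,\Lambda^0),$$

$$i[\theta]=([\theta],-\pi\theta),\qquad j([\omega],b)=[\pi\omega+b].$$

By (2.2), a closed form $\theta$ is invariant exactly when $\pi\theta$ is constant, and both maps are well defined. The subspace $\pi\Omega_{cl}$ contains every coboundary $\delta f=\pi df$, so $K_3$ is the cokernel of $j$.

The map $i$ is injective, since $i[\theta]=0$ means $\theta=df$ with $\delta f=0$. Clearly $ji=0$. Conversely, if $\pi\omega+b=\delta f$, then $\theta=\omega-df$ satisfies $\pi\theta=-b$. So $\theta$ is invariant and $([\omega],b)=i[\theta]$. Thus $\ker j=\operatorname{im}i$, and

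$$K_3=\frac{H^1(\mathcal G,\Lambda^0)}{\big(H^1(M)\oplus H^1(\mathcal G)\big)\big/H^1_{inv}(M)} .\tag{3.4}$$

## IV The Construction of the Hierarchy

Let $\mathcal U$ be any linear space of Lagrangians on $M$, and put $\mathcal U_{s.\sigma}=\mathcal U\cap\mathcal V_{s.\sigma}$. By Proposition 1, each $L\in\mathcal U_{0.0}$ determines $c_L\in K_0:=H^1(\mathcal G)$ and $w_L\in W_0$.

Property $s$ of the Introduction says precisely that $w_L\in W_s$. For $s=1,3,4$ this is the definition (3.1), and for $s=2$ it is Step 2. Hence, for $s=0,\dots,4$,

$$\mathcal U_{s.0}=\{L\in\mathcal U_{0.0}:\ w_L\in W_s\},\qquad
\mathcal U_{s.1}=\{L\in\mathcal U_{s.0}:\ c_L=0\}.\tag{4.1}$$

Define

$$\Psi(L)=c_L\ \text{ on }\mathcal U_{0.0},\qquad
\bar\phi_s(L)=\kappa_s(w_L)\ \text{ on }\mathcal U_{s-1.0},\tag{4.2}$$

and let $\phi_s$ be the restriction of $\bar\phi_s$ to $\mathcal U_{s-1.1}$.

By (4.1), the spaces are nested and the kernel of $\Psi$ on $\mathcal U_{s.0}$ is $\mathcal U_{s.1}$. By Proposition 2, $\ker\bar\phi_s=\mathcal U_{s.0}$. Therefore $\ker\phi_s=\mathcal U_{s.0}\cap\mathcal U_{s-1.1}=\mathcal U_{s.1}$. This completes the proof of the theorem of [1].

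**Theorem.** *For every action of $\mathcal G$ on $M$ and every linear space $\mathcal U$ of Lagrangians, the spaces $\mathcal U_{s.\sigma}=\mathcal U\cap\mathcal V_{s.\sigma}$ and the homomorphisms (4.2) form the diagram*

$$\begin{array}{ccccccc}
&&\mathcal U_{4.1}&\subseteq&\mathcal U_{4.0}&&\\
&&\cap&&\cap&&\\
K_4&\xleftarrow{\ \phi_4\ }&\mathcal U_{3.1}&\subseteq&\mathcal U_{3.0}&\xrightarrow{\ \bar\phi_4\ }&K_4\\
&&\cap&&\cap&&\\
K_3&\xleftarrow{\ \phi_3\ }&\mathcal U_{2.1}&\subseteq&\mathcal U_{2.0}&\xrightarrow{\ \bar\phi_3\ }&K_3\\
&&\cap&&\cap&&\\
K_2&\xleftarrow{\ \phi_2\ }&\mathcal U_{1.1}&\subseteq&\mathcal U_{1.0}&\xrightarrow{\ \bar\phi_2\ }&K_2\\
&&\cap&&\cap&&\\
K_1&\xleftarrow{\ \phi_1\ }&\mathcal U_{0.1}&\subseteq&\mathcal U_{0.0}&\xrightarrow{\ \bar\phi_1\ }&K_1\\
&&&&\downarrow{\scriptstyle\Psi}&&\\
&&&&K_0&&
\end{array}$$

*Here the vertical signs $\cap$ denote inclusions, $K_0=H^1(\mathcal G)$, $K_1=H^1(M)\otimes H^1(\mathcal G)$, $K_2=H^2(\mathcal G)$, and $K_3$, $K_4$ are given by (3.4), (3.3). For $s=1,\dots,4$,*

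$$\mathcal U_{s.0}=\ker\bar\phi_s,\qquad\mathcal U_{s.1}=\ker\phi_s,\qquad\bar\phi_s\big|_{\mathcal U_{s-1.1}}=\phi_s,$$

*and for $s=0,\dots,4$,*

$$\mathcal U_{s.1}=\ker\big(\Psi|_{\mathcal U_{s.0}}\big).$$

The homomorphisms are the same as in [1]. They are introduced there through spectral sequences, and their values are then written out in Section IV of that paper as $c$, $[w]$, $[\delta\alpha]$, $[\alpha]$ and $[\omega]$, in agreement with (4.2).

**Remark.** After Proposition 1 we used only that the Lagrangians form a $\mathcal G$-module containing $\mathbf R\oplus\Omega_{cl}$. So the theorem holds in any such module, with (1.2) as the definition of weak invariance. This includes Lagrangians defined only on an open subset of $TM$ that projects onto $M$, such as the singular ones in the examples of [1]. If the fibres of that subset are connected, the proof of Proposition 1 also applies unchanged.

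## V Examples

Each of the five obstructions can be non-zero.

**Example 1.** Let $M=\mathbf R\times S^1$ have coordinates $(z,\theta)$, and let $\mathcal G$ be spanned by $\partial_z$. For $L=az+bz\dot\theta$ we have $\delta L=a+b\,d\theta$. So $\Psi(L)=a$ and $\bar\phi_1(L)=b[d\theta]$.

**Example 2.** Let translations act on the plane $(u,v)$, and let $L=u\dot v$. We can take $\alpha(\partial_u)=v$ and $\alpha(\partial_v)=0$, which gives $(\delta\alpha)(\partial_u,\partial_v)=-1$. An abelian algebra has no non-zero constant coboundaries, so $\phi_2(L)\ne0$.

**Example 3.** Keep $L=u\dot v$, and let $\mathcal G$ be spanned by $X=v(1-v)\partial_u$. Then $\delta L=d\alpha$ with $\alpha=v^2/2-v^3/3$, and $\delta\alpha=0$ because $\dim\mathcal G=1$. An element of $\pi\Omega_{cl}+H^1(\mathcal G)$ takes the same value at all zeros of $X$. But $\alpha$ equals $0$ on the line $v=0$ and $1/6$ on the line $v=1$. So $\phi_3(L)\ne0$.

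**Example 4.** Let $M=S^1$, let $\mathcal G$ be spanned by $X=\sin\theta\,\partial_\theta$, and let $L=\dot\theta$. For $\omega\in\Omega_{inv}$ the function $\omega(X)$ is constant and vanishes at $\theta=0$, so $\omega=0$. Thus $K_4=H^1(S^1)$ and $\phi_4(L)=[d\theta]\ne0$.

## VI Discussions

The original proof computes the low-degree cohomology of a double complex in two ways and extracts the homomorphisms by comparing the answers. It then repeats the work for Lagrangians modulo constants. Two observations make this unnecessary.

First, the Lagrangians with vanishing Euler–Lagrange expressions form a direct sum of modules, $\mathbf R\oplus\Omega_{cl}$. The constant $c_L$ never interacts with the form $w_L$, so the two columns of the diagram need only one argument.

Second, each of the spaces $W_1,\dots,W_4$ consists of cocycles admitting a potential of a prescribed kind. To define the next obstruction and find its kernel, it is enough to know the freedom in that potential. The cohomology of the double complex, which [1] also computes, is not needed for the theorem.

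## Appendix. Lie Algebra Cochains

For a $\mathcal G$-module $A$, the space $C^p(\mathcal G,A)$ consists of alternating $p$-linear maps from $\mathcal G$ to $A$. In degrees $0$ and $1$ the Chevalley–Eilenberg differential [7] is

$$(\delta a)(x)=x\circ a,\qquad(\delta\alpha)(x,y)=x\circ\alpha(y)-y\circ\alpha(x)-\alpha([x,y]).$$

It satisfies $\delta^2=0$ and commutes with homomorphisms of modules, such as $d\colon\Lambda^0\to\Omega_{cl}$. Cocycles and cohomology are denoted by $Z^p(\mathcal G,A)$ and $H^p(\mathcal G,A)$.

For the trivial module $\mathbf R$ the coefficients are omitted. There are no non-zero constant $1$-coboundaries, so $H^1(\mathcal G)=Z^1(\mathcal G)$ is the space of linear forms vanishing on $[\mathcal G,\mathcal G]$. Accordingly, $H^1(M)\otimes H^1(\mathcal G)$ is the space of linear maps $\mathcal G\to H^1(M)$ vanishing on $[\mathcal G,\mathcal G]$.
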